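\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{babel}

\newtheorem{thm}{Theorem}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof that regular tetrahedra pack transitively with packing fraction $100/117$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a short proof of the theorem of Kallus, Elser, and Gravel that regular
tetrahedra admit a one-parameter family of transitive periodic packings with packing
fraction $100/117\approx0.8547$. In suitable coordinates, the absence of overlaps follows
from the inequalities that define a pair of tetrahedra and from four widths of that pair.
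The proof needs neither a computer nor a list of neighbors, and it treats the whole
family at once. We also show that the packings have no symmetries other than those used to
construct them, and that no two of them are congruent.
\end{abstract}

\section{Introduction}

Between 2006 and 2009, the best known packing fraction for regular tetrahedra rose from
about $0.717$ to $0.8503$ \cite{CT,Chen,HA}. Kallus, Elser, and Gravel \cite{KEG} then
reached $100/117\approx0.8547$ with only four tetrahedra in the repeating unit. Their
packings are transitive: any tetrahedron can be carried to any other by a symmetry of
the packing. By giving up some of this symmetry, Torquato and Jiao \cite{TJ1} obtained
$12250/14319\approx0.8555$, and Chen, Engel, and Glotzer \cite{CEG} obtained
$4000/4671\approx0.8563$.

The hard part of such a result is to show that the tetrahedra do not overlap. In
\cite{KEG}, a closest-lattice-point algorithm finds the 46 tetrahedra that might meet a
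given one, and an exhaustive search finds a separating plane for each. The closest
earlier argument to ours is that of \cite{CEG}, which covers a larger, three-parameter
family and works with face-sharing pairs of tetrahedra. It reduces the problem to 26
neighbors, using planes tested at four extreme parameter values, and then handles these
neighbors with fourteen incidence conditions and six more separating planes. Related
contact conditions are derived in \cite{TJ1,TJ2}.

Here we give a proof of the main theorem of \cite{KEG} in which every calculation fits on
the page. The packings are those of \cite{KEG}, and the two tests for overlap are
classical. One uses the difference body, as in Minkowski's work on lattice packings
\cite{Mink}. The other uses inversion centers, as in the double-lattice packings of
Kuperberg and Kuperberg \cite{KK}; that the nearest centers lie on the surface of a pair
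of tetrahedra was observed in \cite{KEG}. What we add is a way to apply each test to the
entire lattice at once. We choose coordinates in which a pair of tetrahedra is the set
$|x|+|y|\le z\le10-|x|/2$ and every lattice vector has $x+y$ divisible by $13$. This
divisibility leaves two cases for the first test and two for the second, up to sign. It
also determines the full symmetry group.

\section{The family of dimer-double-lattice packings}

\begin{table}
\centering
\begin{tabular}{|l|l|}
\hline
squared length & $\|(x,y,z)\|^2=(6x^2+y^2+3z^2)/400$\\
\hline
tetrahedron & $T=\operatorname{conv}\{\vv_0,\vv_1,\vv_2,\vv_3\}$\\
 & $\vv_0=(0,0,0)$, \ $\vv_1=(0,10,10)$,\\
 & $\vv_2=(0,-10,10)$, \ $\vv_3=(20/3,0,20/3)$\\
\hline
basis of the lattice $\Lambda_s$ & $\va=(8,-8,0)$, \ $\vb=(0,0,10)$,\\
 & $\vd_s=(s,13-s,5)$\\
\hline
two-fold rotation & $R(x,y,z)=(-x,-y,z)$\\
\hline
inversion & $I(\vw)=2\vo-\vw$, where $\vo=(-2,2,9)$\\
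\hline
\end{tabular}
\caption{The data defining the packing $\mathcal P_s$, for $6\le s\le7$. The coordinate
axes are orthogonal but carry different units of length.}
\end{table}

A \emph{dimer} is the bipyramid formed by two regular tetrahedra with a common face. A
\emph{double lattice} of dimers consists of the translates, by one lattice, of a dimer and
of its image under an inversion. Two bodies \emph{overlap} if their interiors meet. The
following is Theorem~1 of \cite{KEG}, with the misprint $110/117$ in its arXiv statement
corrected, and with the added assertion that the packings are pairwise non-congruent.

\begin{thm}
There is a family $\mathcal P_s$, $6\le s\le7$, of pairwise non-congruent periodic packings
of regular tetrahedra with packing fraction $100/117$. Each has two dimers per primitive
unit cell. The full symmetry group of each is a space group of type $C2/c$, and it acts
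transitively on the tetrahedra.
\end{thm}

\begin{proof}
We use the coordinates and notation of Table~1.

\medskip\noindent\emph{Construction.}
Up to sign, the edge vectors of $T$ are $(0,\pm10,10)$, $(0,20,0)$, $(20/3,0,20/3)$, and
$(20/3,\pm10,-10/3)$. All have length $1$, so $T$ is regular. Its faces lie in the planes
$x=0$, $z=x\pm y$, and $z=10-x/2$. Hence $T$ and $RT$ share the face in the plane $x=0$
and form the convex dimer
\begin{equation}\label{dimer}
D=T\cup RT=\{(x,y,z):\ |x|+|y|\le z\le10-|x|/2\}.
\end{equation}
The vectors of $\Lambda_s$ are
\begin{equation}\label{lattice}
\lambda=i\va+j\vd_s+k\vb=(p,\ 13j-p,\ 5j+10k),\qquad p=8i+js,
\end{equation}
with $i,j,k\in\Z$. Let $G_s$ be the group generated by these translations and the
isometries $R$ and $I$. The rotation $R$ preserves $\Lambda_s$, because it sends $\va$,
$\vb$, $\vd_s$ to $-\va$, $\vb$, $\vb-\vd_s$. Also, $RI$ and $IR$ differ by the translation
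$2(R\vo-\vo)=\va$. So $G_s$ consists of the four cosets of $\Lambda_s$ represented by
$1$, $R$, $I$, and $IR$. If we give the point $\vo+\xi(2\vd_s-\vb)+\eta\vb+\zeta\va$ the
coordinates $(\xi,\eta,\zeta)$, then $\Lambda_s$ is generated by $\Z^3$ and
$(\frac12,\frac12,0)$, and $R$ and $I$ send this point to $(-\xi,\eta,\frac12-\zeta)$ and
$(-\xi,-\eta,-\zeta)$. This is the standard description of $C2/c$ \cite[No.~15]{ITA}.

Let $\mathcal P_s$ be the orbit of $T$ under $G_s$. Its tetrahedra make up the dimers
$D+\lambda$ and $ID+\lambda$, two for each cell of $\Lambda_s$. In our coordinates $T$ has
a base of area $100$ and height $20/3$, hence volume $2000/9$, and a cell has volume
$8\cdot13\cdot10$. The packing fraction is therefore
$$\phi=\frac{4\cdot2000/9}{1040}=\frac{100}{117},$$
provided that the dimers do not overlap. As $G_s$ acts transitively on the dimers, it is
enough to compare $D$ with each of the others.

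\medskip\noindent\emph{Oppositely oriented dimers do not overlap.}
The dimer $ID+\lambda$ is the image of $D$ under inversion about the point
$(x,y,z)=\vo+\lambda/2$. If the two overlap, then $D$ has two interior points with this
point as their midpoint. By convexity the midpoint is interior too, so
$$|x|+|y|<z<10-|x|/2.$$
By \eqref{lattice}, we have $x+y=13j/2$ and $z=9+5j/2+5k$.
\begin{itemize}
\item If $j=0$, then $x=-y=4i-2$, so $|x|=|y|\ge2$ and $4<z<9$. But $z\in4+5\Z$.
\item If $j\ne0$, then $13|j|/2<z<10$, so $j=\pm1$ and $13/2<z<10$. But then
$z\in13/2+5\Z$.
\end{itemize}
Both cases are impossible.

\medskip\noindent\emph{Like-oriented dimers do not overlap.}
If $D$ overlaps $D+\lambda$, then $\lambda=(p,q,r)$ is a difference of two interior points
of $D$. The set of such differences is invariant under negation and under the symmetries
$x\mapsto-x$ and $y\mapsto-y$ of $D$, so it also contains $(|p|,|q|,|r|)$. On this set, a
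nonzero linear function is strictly less than its width on $D$, that is, its maximum on
$D$ minus its minimum. We read off four widths from the five vertices of $D$:
$$\begin{array}{c|ccccc|c}
 & \vv_0 & \vv_1 & \vv_2 & \vv_3 & R\vv_3 & \text{width}\\ \hline
z        & 0 & 10 & 10  & 20/3 & 20/3 & 10\\
3x+2y    & 0 & 20 & -20 & 20   & -20  & 40\\
x+y+z    & 0 & 20 & 0   & 40/3 & 0    & 20\\
3x+y+3z  & 0 & 40 & 20  & 40   & 0    & 40
\end{array}$$
Thus
\begin{align}
|r|&<10, & 3|p|+2|q|&<40,\label{first}\\
|p|+|q|+|r|&<20, & 3|p|+|q|+3|r|&<40.\label{second}
\end{align}
Since $p+q=13j$, the first inequality in \eqref{second} gives $|j|\le1$. Replacing
$\lambda$ by $-\lambda$ if necessary, we may assume that $j=0$ or $j=1$.
\begin{itemize}
\item If $j=0$, then $\lambda=(8i,-8i,10k)$, and \eqref{first} gives $\lambda=0$.
\item If $j=1$, then $p+q=13$, $|r|\ge5$, and $p=8i+s$. As $6\le s\le7$, either $p\le-1$
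or $p\ge6$. These give, respectively,
\begin{align*}
|p|+|q|+|r|&\ge-p+q+5=18-2p\ge20,\\
3|p|+|q|+3|r|&\ge3p+q+15=28+2p\ge40,
\end{align*}
and each contradicts \eqref{second}.
\end{itemize}
Hence $\mathcal P_s$ is a packing, and $G_s$ acts transitively on its tetrahedra.

\medskip\noindent\emph{There are no other symmetries or congruences.}
Let $g$ be an isometry taking $\mathcal P_s$ to $\mathcal P_t$, where $s,t\in[6,7]$. We show
that $g\in G_t$ and $s=t$. After composing $g$ with an element of $G_t$, we may assume that
$gT=T$. Let $L$ be the linear part of $g$.

On $T$, the coordinate $x$ is greatest at a single vertex and least on a face, while $z$ is
least at a single vertex and greatest on an edge. Each of $R$, $I$, $IR$ reverses $x$ or
$z$, so none of $RT$, $IT$, $IRT$ is a translate of $T$. Since
$g(T+\lambda)=T+L\lambda$, it follows that $L\Lambda_s\subseteq\Lambda_t$. In particular,
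the values of $x+y$ at $L\va$ and $L\vb$ lie in $13\Z$.

Now $\vb=\frac12(\vv_1+\vv_2)-\vv_0$, so $L\vb=\frac12(g\vv_1+g\vv_2)-g\vv_0$. The values
of $x+y$ at $\vv_0,\vv_1,\vv_2,\vv_3$ are $0,10,-10,20/3$. If $g$ moves $\vv_3$, the value
at $L\vb$ is not an integer. If $g$ fixes $\vv_3$ but moves $\vv_0$, the value is $\pm15$.
So $g$ fixes both, and is either the identity or the reflection $y\mapsto-y$. The
reflection sends $\va$ to $(8,8,0)$, where $x+y=16$. Therefore $g$ is the identity.
Finally, $\vd_s-\vd_t=(s-t,t-s,0)$ lies in $\Lambda_t$, so $s-t\in8\Z$ by \eqref{lattice},
and $s=t$.
\end{proof}

To recover Table~1 of \cite{KEG}, move the origin to $\vo$ and use the basis $\va$, $\vb$,
$\mathbf c=(26/7,156/7,0)$. The vertices $\mathbf r_1,\mathbf r_2,\mathbf r_3,\mathbf r_4$
listed there are then $\vv_3,\vv_0,\vv_1,\vv_2$, and the parameter used there equals
$(7s-13)/56$. Our interval $6\le s\le7$ thus corresponds exactly to their interval
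$[29/56,9/14]$.

The same coordinates justify the remark in \cite{KEG} that successive layers can slide
independently. The layer formed by the translates of $D$ and $ID$ by $\Z\va+\Z\vb$ lies in
the slab $|x+y|\le10$. Stack copies of this layer, displacing each from the previous one
by any vector $\vd_s$ with $6\le s\le7$. Two consecutive layers are a translate of part of
some $\mathcal P_s$. Any other two layers are displaced by at least $26$ in $x+y$, so they
lie in disjoint slabs. Every such stack is therefore a packing with packing fraction
$100/117$.

\section{Discussion}

The proof uses the range of $s$ for non-overlap in only one place, the case $j=1$ for
like-oriented dimers, and each endpoint enters through one inequality. The four
inequalities in \eqref{first} and \eqref{second} become equalities at the lattice vectors
$\vb$, $\va$, $\vd_7-\va$, and $\vd_6$, in that order. These vectors give the four kinds of
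contact between like-oriented dimers described in \cite{KEG}. The separating planes for
all the other neighbors never have to be found.

We have not treated the second packing of \cite{KEG}, which has two tetrahedra per cell,
or the denser packings of \cite{TJ1,CEG}. The latter are also double lattices of the dimer
\eqref{dimer}, so the same two tests apply to them, although their lattices do not have
the simple form \eqref{lattice}.

\end{document}
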